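\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\rm C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{On conjugacy separability of abelian-by-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan proved that there is a finitely presented hereditarily conjugacy separable group with an index $2$ overgroup which is not conjugacy separable and has unsolvable conjugacy problem. We give a short proof, valid for every index $k\ge 2$, in which the group is a semidirect product of $\Z^4$ with a free group. It needs no small cancellation theory, no 1-2-3 theorem and no special cube complexes.

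The same method proves Minasyan's companion theorem. We exhibit a semidirect product of $\Z^2$ with a free group of rank $3$ that has non-conjugacy separable normal subgroups of every index $k \ge 2$, although all of its finite index normal overgroups are conjugacy separable.
\end{abstract}

\maketitle

\section{Introduction}
A group $G$ is \emph{conjugacy separable} if any two elements that become conjugate in all finite quotients of $G$ are already conjugate in $G$. It is \emph{hereditarily conjugacy separable} if all of its finite index subgroups have this property. By a theorem of Mostowski \cite{Mostowski}, conjugacy separability of a finitely presented group yields a solution to its conjugacy problem.

Conjugacy is sensitive to finite extensions. Collins and Miller \cite{Col-Mil}, and Goryaga and Kirkinskii \cite{Gor-Kirk}, showed that an extension of index $2$ can destroy solvability of the conjugacy problem, and Goryaga \cite{Gor} gave a finitely generated example in which it destroys conjugacy separability. Minasyan \cite{Min} showed that even hereditary conjugacy separability of a finitely presented group does not prevent this. Our main purpose is to give a simple proof of his theorem.

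\begin{thm}[{Minasyan \cite[Thm.~1.3]{Min}}]\label{thm:A}
For any integer $k\ge 2$ there are a finitely presented group $G$ and a group $K$, containing $G$ as a normal subgroup of index $k$, such that
\begin{itemize}
\item[(i)] $G$ is hereditarily conjugacy separable;
\item[(ii)] $K$ has unsolvable conjugacy problem and is not conjugacy separable.
\end{itemize}
\end{thm}

Conjugacy separability can also be lost in a subgroup of finite index, as was shown by Chagas and Zalesskii \cite{Chag-Zal} and, for finitely presented groups, by Martino and Minasyan \cite{M-M}. The second principal example of \cite{Min} strengthens this, and our method recovers it too.

\begin{thm}[{Minasyan \cite[Thm.~1.6]{Min}}]\label{thm:B}
For any integer $k \ge 2$ there is a finitely presented group $G$ such that
\begin{itemize}
\item[(i)] some normal subgroup of index $k$ in $G$ is not conjugacy separable;
\item[(ii)] every group containing $G$ as a normal subgroup of finite index is conjugacy separable.
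\end{itemize}
\end{thm}

The cited statements have $k=2$, and arbitrary $k$ is treated in \cite[Thms.~5.6 and 6.10]{Min}. The latter two theorems also record that the groups built there are subdirect products of two small cancellation groups. Our groups are not of that form, and the general criteria for subdirect products from \cite{Min} are neither used nor reproved here.

The only earlier proofs that we know of are those in \cite{Min}. For Theorem~\ref{thm:A}, Minasyan develops an equivariant version of the Rips construction \cite{Rips} and forms a fibre product of two copies of the resulting small cancellation group. Finite presentability comes from the 1-2-3 theorem \cite{BBMS}. Hereditary conjugacy separability comes from an analysis of the profinite topology on fibre products, together with the theorems of Wise \cite{Wise}, Agol \cite{Agol} and Minasyan--Zalesskii \cite{M-Z}. The proof of Theorem~\ref{thm:B} uses, in addition, the construction of Bumagin and Wise \cite{Bum-Wise} and Deligne's non-residually finite central extensions \cite{Deligne}.

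Our group for Theorem~\ref{thm:A} is $G=\Z^4\rtimes F$, where $F$ is a free group of finite rank acting through an epimorphism onto $\SL(4,\Z)$. It is visibly finitely presented. Since centralizers of non-trivial elements of $F$ are cyclic, hereditary conjugacy separability reduces to a statement about orbits in $\Z^4$, which is proved by a few elementary operations on coordinates. The overgroup $K$ is obtained by adjoining an element $t$ of order $k$ that commutes with $\Z^4$, but with only a free factor of $F$. Conjugacy in the coset $\Z^4 t$ is governed by the orbits of this factor, and these can encode any word problem. For Theorem~\ref{thm:B} we take $\Z^2\rtimes\Gamma$, where $\Gamma$ is the congruence subgroup $\Gamma_1(5)$ of $\SL(2,\Z)$. This one group works for all $k$.

Two ideas are borrowed. The first is Minasyan's use of a finite order automorphism whose fixed subgroup maps onto a badly behaved subgroup. The virtually free group $V$ in Section~\ref{sec:A} is essentially the one behind his example \cite[Lemma~5.1 and Thm.~5.2]{Min}, which is finitely generated but not finitely presented. The second is due to Bogopolski, Martino and Ventura \cite{BMV}, who reduced the conjugacy problem in $\Z^n$-by-free groups to a problem about orbits, and derived undecidable orbits in $\Z^4$ from Miha\u{\i}lova's subgroup \cite{Mih}. Our Corollary~\ref{cor:crit} is a separability analogue of \cite[Thm.~3.1]{BMV}, and Lemma~\ref{lem:Mih} is a form of their example. What we add is the observation that $V$ can be made to act on $\Z^4$ so that all orbits of its finite index subgroups are closed, while the centralizer of $t$ has an undecidable orbit. Apart from the classical facts listed in Subsection~\ref{subsec:classical}, everything we use is proved below.

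\section{Background}
\subsection{Notation}
We write $\C_K(g)$ and $\C_K(A)$ for the centralizers in a group $K$ of an element $g$ and of a subgroup $A$. An abelian normal subgroup $A\lhd K$ is written additively, and $g\cdot a$ stands for $gag^{-1}$, where $g\in K$ and $a\in A$. Multiplication in a semidirect product $A\rtimes V$ is given by $(a,v)(b,w)=(a+v\cdot b,vw)$.

Let $A\cong\Z^n$. A vector of $A$ is \emph{primitive} if it is not in $pA$ for any prime $p$, or, equivalently, if it belongs to a basis. The \emph{closure} of $D\subseteq A$ in the profinite topology is $\bigcap_{m\ge 1}(D+mA)$, and the word ``closed'' always refers to this topology. Translations and endomorphisms of $A$ are continuous. Every quotient of $A$ is residually finite, so any finite union of cosets of subgroups is closed. If $D \subseteq A'\leqslant A$ and $D$ is closed in $A$, then $D$ is closed in $A'$, because $mA'\subseteq mA$.

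\subsection{Classical results}\label{subsec:classical}
We quote three theorems.
\begin{itemize}
\item Finitely generated virtually free groups are conjugacy separable (Dyer \cite{Dyer}).
\item Some finitely presented group has unsolvable word problem (Novikov \cite{Novikov}, Boone \cite{Boone}).
\item If a finitely presented group is conjugacy separable, then its conjugacy problem is solvable (Mostowski \cite{Mostowski}).
\end{itemize}

We also use some textbook facts (see \cite{L-S,Serre}). These are the Kurosh subgroup theorem, that non-trivial elements of free groups have cyclic centralizers, and that the centralizer of a non-trivial element of a free factor lies in that factor. The group $\SL(n,\Z)$ is finitely generated, and $\SL(2,\Z)\cong \Z/4\Z*_{\Z/2\Z}\Z/6\Z$ contains free groups of all finite ranks. A torsion-free subgroup of finite index $d$ in $\SL(2,\Z)$ is free of rank $1+d/12$.

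\section{Conjugacy separability and closed orbits}
In this section we reduce conjugacy separability to a question about subsets of $\Z^n$, and answer that question in the case needed for Theorem~\ref{thm:A}.

\subsection{A criterion for conjugacy separability}\label{subsec:crit}
Let $K$ be a finitely generated group with a normal subgroup $A\cong\Z^n$ such that $K/A$ is virtually free. Given $g\in K$, let $C\leqslant K$ be the full preimage of $\C_{K/A}(gA)$, and define
\[\delta:C\to A,\qquad \delta(c)=cgc^{-1}g^{-1}.\]
Thus $cgc^{-1}=\delta(c)g$, which gives
\begin{equation}\label{eq:cocycle}
\delta(cd)=\delta(c)+c\cdot\delta(d)\quad\text{for all } c,d\in C.
\end{equation}
Note that $\delta(A)=\{a-g\cdot a\mid a\in A\}$ is a subgroup of $A$.

\begin{prop}\label{prop:crit}
If, for every $g\in K$, the corresponding set $\delta(C)$ is closed in $A$, then $K$ is conjugacy separable.
\end{prop}

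\begin{proof}
Suppose that $g,h\in K$ are conjugate in all finite quotients of $K$. For each $m\ge 1$ the group $K/mA$ is finite-by-(virtually free). It is therefore virtually free, since every extension with free quotient splits. By Dyer's theorem, there is $c_m\in K$ such that
\[h\equiv c_mgc_m^{-1} \pmod{mA}.\]
In view of the case $m=1$, after replacing $h$ by a conjugate we may assume that $h=xg$ for some $x\in A$. Reducing the congruences modulo $A$, we now see that $c_m\in C$ for all $m$, and so $x\in\delta(c_m)+mA$. Since $\delta(C)$ is closed, $x=\delta(c)$ for some $c\in C$, that is, $h=cgc^{-1}$.
\end{proof}

\begin{cor}\label{cor:crit}
If $K/A$ is free and every $K$-orbit in $A$ is closed, then $K$ is conjugacy separable.
\end{cor}

\begin{proof}
If $g\in A$, then $C=K$ and $\delta(C)=K\cdot g-g$ is closed by assumption. If $g\notin A$, then $C/A$ is a cyclic group containing $gA\neq 1$, so $C$ is a finite union of sets $Ac_i\langle g\rangle$. By \eqref{eq:cocycle}, $\delta(ac_ig^j)=\delta(a)+\delta(c_i)$ for all $a\in A$ and $j\in\Z$. Hence $\delta(C)$ is a finite union of cosets of $\delta(A)$, and is again closed. Proposition~\ref{prop:crit} now applies.
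\end{proof}

\subsection{Orbits of finite index subgroups of \texorpdfstring{$\SL(n,\Z)$}{SL(n,Z)}}
The next proof is a standard manipulation of primitive vectors, of the kind used by Bass \cite{Bass}. It does not need the congruence subgroup property.

\begin{lemma}\label{lem:orbits}
If $n\ge 3$ and $\Delta$ has finite index in $\SL(n,\Z)$, then every $\Delta$-orbit in $\Z^n$ is closed.
\end{lemma}

\begin{proof}
Choose $m\ge 1$ such that $\gamma^m\in\Delta$ for all $\gamma\in\SL(n,\Z)$. Then, with respect to any basis of $\Z^n$, the group $\Delta$ contains the operation of adding $m$ times one coordinate to another.

We claim that primitive vectors $u,v$ with $u\equiv v \pmod{m^2}$ lie in the same $\Delta$-orbit. Extend $u$ to a basis, and change the remaining basis vectors so that
\[u=(1,0,0,\dots,0)\quad\text{and}\quad v=(a,b,0,\dots,0).\]
Here $\gcd(a,b)=1$, and $m^2$ divides both $a-1$ and $b$. The above operations and their inverses allow the following moves in the first three coordinates:
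\[(a,b,0)\longmapsto(a,b,m)\longmapsto(1,0,m)\longmapsto(1,0,0).\]
The first move uses $m\in ma\Z+mb\Z$, and the second adds multiples of $m^2$ to $a$ and $b$. This proves the claim.

Now let $u \in \Z^n$ be arbitrary and let $v$ lie in the closure of $\Delta\cdot u$. Since $\Delta$ preserves each subgroup $l\Z^n$, the vectors $u$ and $v$ are divisible by the same positive integers. So either both are zero, or $u=du'$ and $v=dv'$ with $d \ge 1$ and $u',v'$ primitive. In the second case choose $\gamma\in\Delta$ with $\gamma\cdot u\equiv v\pmod{dm^2}$. Then $\gamma\cdot u'\equiv v'\pmod{m^2}$, and the claim gives $v\in\Delta\cdot u$.
\end{proof}

\section{A hereditarily conjugacy separable \texorpdfstring{$\Z^4$}{Z4}-by-free group}\label{sec:A}
In this section we prove Theorem~\ref{thm:A}. Fix a finitely presented group
\[P=\langle s_1,\dots,s_p \,\|\, r_1,\dots,r_q\rangle\]
with unsolvable word problem. Realize the free group $S$ on $s_1,\dots,s_p$ as a subgroup of $\SL(2,\Z)$, and let $N$ be the normal closure of $r_1,\dots,r_q$ in $S$, so that $P=S/N$. Let $A\cong\Z^4$ be the additive group of integer $2\times 2$ matrices, and let $I\in A$ be the identity matrix. In particular, $N$ is a subset of $A$.

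\begin{lemma}[{cf. \cite{Mih,BMV}}]\label{lem:Mih}
There is a finitely generated subgroup $Q\leqslant\SL(A)$ such that $Q\cdot I=N$.
\end{lemma}

\begin{proof}
For $s\in S$ and $x \in A$ put $\alpha_s(x)=sxs^{-1}$ and $\lambda_s(x)=sx$. These maps lie in $\SL(A)$, since multiplication by $s$ on either side has determinant $(\det s)^2=1$. Let
\[Q=\langle\alpha_{s_1},\dots,\alpha_{s_p},\lambda_{r_1},\dots,\lambda_{r_q}\rangle.\]
Each generator maps $N$ onto itself and $I\in N$, so $Q\cdot I\subseteq N$. Conversely, $Q$ contains $\alpha_s\lambda_{r_j}\alpha_s^{-1}=\lambda_{sr_js^{-1}}$ for all $s\in S$ and all $j$. Hence it contains $\lambda_w$ for every $w\in N$, and $\lambda_w(I)=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take free groups $X$ and $Y$ of finite rank with epimorphisms $X\to Q$ and $Y\to\SL(A)$, and let $\langle t\rangle$ be cyclic of order $k$. The group
\[V=(X\times\langle t\rangle)*Y\]
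acts on $A$: the subgroups $X$ and $Y$ act through the chosen epimorphisms, and $t$ acts trivially. Let $F$ be the kernel of the retraction $V\to\langle t\rangle$ that kills $X$ and $Y$. It has index $k$, so it is finitely generated. It meets the conjugates of the two free factors of $V$ in conjugates of $X$ and $Y$, so it is free by the Kurosh subgroup theorem. Define
\[G=A\rtimes F\quad\text{and}\quad K=A\rtimes V.\]
Then $G$ is normal of index $k$ in $K$. Both groups are finitely presented, being semidirect products of finitely presented groups.

(i) Let $H$ be a subgroup of finite index in $G$. Then $H$ is finitely generated, $H\cap A\cong\Z^4$, and $H/(H\cap A)$ is free because it embeds in $F$. Since $Y\leqslant F$, the group $G$ acts on $A$ through the whole of $\SL(A)$, and so $H$ acts through a subgroup of finite index. By Lemma~\ref{lem:orbits}, every $H$-orbit in $H\cap A$ is closed in $A$, and hence in $H\cap A$. Therefore $H$ is conjugacy separable by Corollary~\ref{cor:crit}.

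(ii) Since $t$ acts trivially on $A$, for all $(a,v)\in K$ we have
\[(a,v)(I,t)(a,v)^{-1}=(v\cdot I,\,vtv^{-1}).\]
As $t\neq 1$, its centralizer in the free product $V$ is $X\times\langle t\rangle$, and this subgroup acts on $A$ as $Q$. By Lemma~\ref{lem:Mih}, for any $w\in S$,
\begin{equation}\label{eq:key}
(w,t)\text{ is conjugate to }(I,t)\text{ in }K \iff w\in Q\cdot I \iff w\in N.
\end{equation}
From a word in $s_1^{\pm1},\dots,s_p^{\pm1}$ one can compute the entries of the corresponding matrix $w$, and so express $(w,t)$ in terms of $t$ and the standard basis of $A$. Thus a solution to the conjugacy problem in $K$ would solve the word problem in $P$. It follows that the conjugacy problem in $K$ is unsolvable, and $K$ is not conjugacy separable by Mostowski's theorem.
\end{proof}

\begin{rem}
Failure of conjugacy separability can also be obtained without decision problems. Carry out the construction with any finitely presented group $P$ that is not residually finite, and choose $w\in S\setminus N$ with trivial image in all finite quotients of $P$. For each $m$, the image of $S$ in $\SL(2,\Z/m\Z)$, factored by the image of $N$, is such a quotient. Hence $w\in N+mA$. By \eqref{eq:key}, the elements $(w,t)$ and $(I,t)$ are not conjugate in $K$, but are conjugate in every $K/mA$, and thus in every finite quotient of $K$.
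\end{rem}

\section{A \texorpdfstring{$\Z^2$}{Z2}-by-free group with conjugacy separable normal overgroups}\label{sec:B}
In this section we prove Theorem~\ref{thm:B}. We exploit the fact that Lemma~\ref{lem:orbits} fails for $n=2$, which reflects the classical failure of the congruence subgroup property for $\SL(2,\Z)$.

\subsection{A congruence subgroup and its orbits}
From now on $A=\Z^2$ consists of column vectors, which we write as pairs, and $e=(1,0)$. Let
\[\Gamma=\{\gamma\in\SL(2,\Z)\mid \gamma\cdot e\equiv e \ (\mathrm{mod}\ 5)\},\qquad
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}1&0\\5&1\end{pmatrix}.\]
Then $U,L\in\Gamma$, and $\langle U\rangle$ is the stabilizer of $e$ in $\SL(2,\Z)$. Every element of $\Gamma$ is congruent to a power of $U$ modulo $5$.

\begin{lemma}\label{lem:Gamma}
The group $\Gamma$ has the following properties.
\begin{itemize}
\item[(a)] It is free of rank $3$.
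\item[(b)] If $\Gamma\leqslant\Delta\leqslant\GL(2,\Z)$, then every $\Delta$-orbit in $A$ is closed.
\item[(c)] The orbit $\Gamma\cdot e$ is contained in the closure of $\langle U,L\rangle\cdot e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $\SL(2,\Z)$ is transitive on the non-zero vectors modulo $5$, so $\Gamma$ has index $24$. The trace of an element of $\Gamma$ is $2$ modulo $5$, whereas a non-trivial element of finite order in $\SL(2,\Z)$ has trace $-2$, $-1$, $0$ or $1$. Hence $\Gamma$ is torsion-free, and so it is free of rank $1+24/12=3$.

(b) Let $\Lambda\leqslant\Gamma$ be the kernel of the map $\SL(2,\Z)\to\SL(2,\Z/5\Z)$. Each $\Delta$-orbit is a finite union of $\Lambda$-orbits, so it is enough to consider the latter. A primitive vector congruent to $e$ modulo $5$ is the first column of some $\gamma\in\Gamma$, and also of $\gamma U^j$, which lies in $\Lambda$ for a suitable $j$. Therefore
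\[\Lambda\cdot e=(e+5A)\setminus\bigcup_{p\text{ prime}}pA,\]
which is a closed set. Any non-zero vector has the form $d\sigma\cdot e$, with $d\ge 1$ and $\sigma\in\SL(2,\Z)$. Since $\Lambda$ is normal, the $\Lambda$-orbit of this vector is $d\sigma\cdot(\Lambda\cdot e)$. This set is closed, because $\sigma$ and multiplication by $d$ both take closed sets to closed sets. The orbit $\{0\}$ is closed as well.

(c) Let $m\ge 1$ and $v\in\Gamma\cdot e$. Then $v=(a,5c)$, where $a\equiv 1\pmod 5$ and $\gcd(a,5c)=1$. Let $j$ be the product of the primes that divide $m$ but not $a$. Every prime divisor of $m$ divides exactly one of $a$ and $5cj$, so $b=a+5cj$ is coprime to $m$. Choose $i$ with $c+ib\equiv 1\pmod m$. Applying $U^j$, $L^i$, $U^{(1-b)/5}$ and $L^{-1}$ in turn, we obtain, modulo $m$,
\[(a,5c)\longmapsto(b,5c)\longmapsto(b,5)\longmapsto(1,5)\longmapsto(1,0).\]
Hence $v\in\langle U,L\rangle\cdot e+mA$.
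\end{proof}

\subsection{Subgroups and normal overgroups}
We can now show that the finitely presented group $G=A\rtimes\Gamma$ has the required properties for every $k\ge 2$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) The abelianization of $\Gamma$ is $\Z^3$, so some epimorphism $\Gamma\to\Z$ kills both $U$ and $L$. Let $\Gamma'$ be the preimage of $k\Z$. Then $G'=A\rtimes\Gamma'$ is a normal subgroup of index $k$ in $G$, and the conjugacy class of $e$ in $G'$ is $\Gamma'\cdot e$.

Take $\gamma\in\Gamma\setminus\Gamma'$. Since $\Gamma'$ contains the stabilizer of $e$, we have $\gamma\cdot e\notin\Gamma'\cdot e$. On the other hand, $\gamma\cdot e\in\Gamma'\cdot e+mA$ for all $m$, by Lemma~\ref{lem:Gamma}.(c). A homomorphism from $G'$ onto a group of order $m$ kills $mA$, so $e$ and $\gamma\cdot e$ are conjugate in all finite quotients of $G'$. Thus $G'$ is not conjugacy separable.

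(ii) Suppose that $G\lhd K$ and $r=|K:G|<\infty$. The free group $\Gamma$ has no non-trivial abelian normal subgroups, so $A$ is the largest abelian normal subgroup of $G$. Hence $A\lhd K$. Moreover, $K$ is finitely generated and $K/A$ is virtually free. Fix $g\in K$, and define $C$ and $\delta$ as in Subsection~\ref{subsec:crit}. By Proposition~\ref{prop:crit}, it suffices to show that $\delta(C)$ is closed.

\smallskip
\emph{Case 1: $g$ does not centralize $A$.} Then the subgroup $B=\delta(A)$ is non-zero. It is $C$-invariant, since the actions of $C$ and $g$ on $A$ commute. The finitely generated abelian group $A/B$ has torsion-free rank at most $1$, so its automorphism group is finite. Therefore the kernel $C_0$ of the action of $C$ on $A/B$ has finite index in $C$, and clearly $A\leqslant C_0$.

By \eqref{eq:cocycle}, the map $\delta$ induces a homomorphism $C_0\to A/B$, and $\delta(C_0)=\delta(AC_0)=B+\delta(C_0)$. It follows that $\delta(C_0)$ is a subgroup of $A$. Writing $C$ as a finite union of cosets $c_iC_0$, we see that
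\[\delta(C)=\bigcup_i\bigl(\delta(c_i)+c_i\cdot\delta(C_0)\bigr)\]
is a finite union of cosets of subgroups, and hence is closed.

\smallskip
\emph{Case 2: $g$ centralizes $A$.} Since $\Gamma$ acts faithfully, the normal subgroups $G$ and $\C_K(A)$ of $K$ intersect in $A$. Consequently $w=g^r$ belongs to $A$, and so does the commutator of $g$ with any element of $G$. In particular, $G\leqslant C$. Raising the equality $cgc^{-1}=\delta(c)g$ to the power $r$ gives
\[c\cdot w=r\delta(c)+w\quad\text{for all } c\in C.\]
Thus $\delta(C)$ is the preimage of the orbit $C\cdot w$ under the injective continuous map $x\mapsto rx+w$. This orbit is closed by Lemma~\ref{lem:Gamma}.(b), so $\delta(C)$ is closed, and the proof is complete.
\end{proof}

\end{document}
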